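\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{tikz}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Unit horocycles and the canonical pairing\\ for the symplectic double}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $S$ be a compact oriented surface with marked points on its boundary. An integral lamination on the double of~$S$ determines a function on the positive real points of Fock and Goncharov's symplectic double. Allegretti proved that this function is a monomial times a ratio of products of $F$-polynomials. We give a short, self-contained proof of his formula. The function does not depend on the horocycles used to define it, and we choose each horocycle to cut an arc of length one from some triangle. What remains is one computation with $2\times2$ matrices, which treats arcs and loops together.
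\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Previous work on the canonical pairing}

Fock and Goncharov attached to a surface $S$ a variety called the symplectic double~\cite{dilog}. Its positive real points form a space $\mathcal{D}^+(S)$ of hyperbolic structures on the double $S_\mathcal{D}=S\cup S^\circ$, and an ideal triangulation of~$S$ gives coordinates $B_1,\dots,B_n,X_1,\dots,X_n$ on this space~\cite{double}. Allegretti~\cite{A} described the tropical points as laminations on~$S_\mathcal{D}$. He associated a function $\mathbb{I}_\mathcal{D}(l)$ on $\mathcal{D}^+(S)$ to each integral lamination~$l$, and expressed it through the $F$-polynomials of Fomin and Zelevinsky~\cite{FZIV}.

The hard case in~\cite{A} is that of a curve crossing~$\partial S$. The curve is cut into arcs, and their lambda lengths are expanded using the separation formula of~\cite{FZIV} and the matrix formula of Musiker and Williams~\cite{MW}. This leaves a monomial in the lambda lengths of edges, which has to be rewritten in the~$X_i$. To do so, the $\mathbf{g}$-vectors are computed from minimal perfect matchings of snake graphs~\cite{MSW} and assembled into an alternating path, along which auxiliary variables are introduced and cancelled. The other curves take four more propositions, including a parity argument for the exponents of the~$B_i$.

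\subsection{The present work}

We give a simpler proof of this formula. Cutting $l$ along $\partial S$ produces a collection $\mathcal{C}$ of arcs and loops on~$S$ and a collection $\mathcal{C}^\circ$ on~$S^\circ$. Section~\ref{sec:background} contains the full definitions.

\begin{theorem}[\cite{A}, Theorem~1.2]
\label{thm:main}
Let $l\in\mathcal{D}_L(S,\mathbb{Z})$, and assume that each hole crossed by~$l$ carries the orientation induced from~$S$. Put $\widehat{X}_i=X_i\prod_jB_j^{\varepsilon_{ij}}$. Then
\[
\mathbb{I}_\mathcal{D}(l)=\frac{\prod_{c\in\mathcal{C}^\circ}F_c(\widehat{X}_1,\dots,\widehat{X}_n)}{\prod_{c\in\mathcal{C}}F_c(X_1,\dots,X_n)}\,B_1^{g_{l,1}}\cdots B_n^{g_{l,n}}X_1^{h_{l,1}}\cdots X_n^{h_{l,n}}
\]
with polynomials $F_c$ and exponents $g_{l,i}\in\mathbb{Z}$ and $h_{l,i}\in\frac12\mathbb{Z}$. When $c$ is an arc, $F_c$ is its Fomin--Zelevinsky $F$-polynomial, in the sense of Proposition~\ref{prop:FZ}.
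\end{theorem}

The idea is to use the freedom in the choice of horocycles before computing anything. For a suitable choice, the lambda length of every edge is already a monomial in the~$X_i^{1/2}$ (Lemma~\ref{lem:unit}). It is then enough to know that the lambda length of an arc, or the trace of a loop, is a polynomial in the $X_i$ times \emph{some} Laurent monomial in the lambda lengths of edges. We never need to identify that monomial, and both facts follow from Cramer's rule (Lemma~\ref{lem:strip}). The proof uses no snake graphs, no formula for $\mathbf{g}$-vectors, no separation formula and no parity argument. Cluster algebras enter only at the end, when we check that our polynomials obey the recursion defining the $F$-polynomials.

The ingredients have earlier sources. The horocyclic lengths in Lemma~\ref{lem:unit} are Penner's $h$-lengths~\cite{P}. Springborn (\cite{Sp}, Proposition~3.5) recovers lambda lengths from shears on a cusped surface by fixing one such length at each cusp, and Ishibashi~\cite{I} gives a related monomial formula for unpunctured surfaces. The matrices in Lemma~\ref{lem:strip} are those of Fock and Goncharov~\cite{IHES,dual}. They are applied to loops in~\cite{A}, and a version with principal coefficients is developed in~\cite{MW}. In Proposition~\ref{prop:FZ} we divide a function by its tropical value, a device from~\cite{FZIV} and~\cite{FT}; see~\cite{PRS} for another direct computation of the $F$-polynomials of a surface. Our contribution is the observation that normalizing the horocycles on the universal cover removes the combinatorial part of the proof of Theorem~\ref{thm:main}.

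\subsection{Organization}

Section~\ref{sec:background} recalls the definitions from~\cite{double,A}. In Section~\ref{sec:pairing} we prove the formula, and in Section~\ref{sec:F} we identify its polynomials. Section~\ref{sec:rational} is not needed for Theorem~\ref{thm:main}. It computes the exponents $h_{l,i}$ and recovers Allegretti's homological criterion for rationality.

\section{Background on the symplectic double}
\label{sec:background}

\subsection{Surfaces and horocycles}

Let $S$ be a compact oriented surface with a finite, possibly empty, set of marked points on its boundary. A boundary circle without marked points is called a \emph{hole}. The double $S_\mathcal{D}$ is formed by gluing $S$ to its mirror image $S^\circ$ along the boundary and removing the marked points.

Fix an ideal triangulation $T$ of~$S$. Its vertices are the marked points and the holes, the latter viewed as punctures. Number its internal edges $1,\dots,n$. Let $\Gamma$ be the dual graph, with a vertex for each triangle and an edge for each internal edge; it is a deformation retract of~$S$. Let $\tilde{T}$ be the lift of~$T$ to the universal cover~$\tilde{S}$.

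We use the vector model of horocycles~\cite{dual,P}. Horocycles in the upper half plane correspond, equivariantly for $SL(2,\mathbb{R})$, to nonzero vectors in $\mathbb{R}^2$ up to sign, and the multiples of $(x,1)$ give the horocycles centered at~$x$. If horocycles at distinct points $u,v$ have vectors $\mathbf{u},\mathbf{v}$ and signed distance~$D$, their \emph{lambda length} is
\[
A_{uv}=e^{D/2}=|\det(\mathbf{u},\mathbf{v})|.
\]

\subsection{The space $\mathcal{D}^+(S)$ and its coordinates}

A point $m\in\mathcal{D}^+(S)$ consists of the following data:
\begin{enumerate}
\item a marked complete hyperbolic structure of finite area on $S_\mathcal{D}$, in which some of the holes may be pinched to nodes;
\item an orientation of each unpinched hole;
\item a pair of horocycles on the two sides of each node, up to shifting both by the same distance.
\end{enumerate}
Make $\partial S$ geodesic and identify $S^\circ$ with $S$ by the tautological map. Then $m$ gives two hyperbolic metrics on~$S$ which agree along the boundary. Develop both using the orientation of~$S$. This gives monodromies $\rho,\rho^\circ:\pi_1(S)\to PSL(2,\mathbb{R})$ and two equivariant realizations of~$\tilde{T}$ by ideal triangles. The edges spiral into the unpinched holes, so that a vertex over such a hole sits at the forward endpoint of the corresponding oriented boundary geodesic.

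A horocycle at a vertex $v$ of the first realization determines one at~$v$ in the second. At a node we use the given pair. Otherwise we require the two horocycles to cross a boundary geodesic ending at~$v$ in the same point. This correspondence commutes with shifts and with deck transformations. We always choose horocycles in the first realization and carry them to the second, where we denote lambda lengths by~$A^\circ_{uv}$.

For an edge $e$ of $\tilde{T}$, put $B_e=A_e^\circ/A_e$. This equals~$1$ if $e$ is external. If $e$ is internal, it is the diagonal $13$ of a quadrilateral with vertices $1,2,3,4$ in counterclockwise order, and we put
\begin{equation}
\label{eq:X}
X_e=\frac{A_{12}A_{34}}{A_{14}A_{23}}.
\end{equation}
The numbers $B_e$ and $X_e$ are independent of the horocycles and depend only on the image of~$e$ in~$T$. They are the coordinates $B_i,X_i$, and they identify $\mathcal{D}^+(S)$ with $\mathbb{R}_{>0}^{2n}$~\cite{double}.

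If $e$ lies over~$i$, let $\varepsilon_{ij}$ be the number of sides among $12,34$ lying over~$j$, minus the number among $14,23$. This is the usual exchange matrix when $T$ has no self-folded triangles. Substituting $A^\circ=BA$ in~\eqref{eq:X} shows that the cross ratios of the second realization are the~$\widehat{X}_i$.

\subsection{Laminations and the pairing}

An element $l\in\mathcal{D}_L(S,\mathbb{Z})$ is a homotopy class of finitely many disjoint simple closed curves on~$S_\mathcal{D}$ with positive integral weights. No curve may retract to a point or a puncture, and homotopic curves may be merged by adding their weights. The data include an orientation of each hole that is crossed by, or homotopic to, one of the curves.

Put $l$ in minimal position with respect to $\partial S$. A curve that still meets $\partial S$ is an \emph{intersecting curve}, and the others are \emph{loops}. Replace each intersecting curve of weight~$k$ by $k$ copies of weight~$1$, and merge homotopic loops. Cutting along $\partial S$ now gives the collections $\mathcal{C}$ and~$\mathcal{C}^\circ$.

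Suppose an intersecting curve is cut into consecutive arcs $c_1,\dots,c_{2r}$, with the odd ones in~$S$. Fold it onto~$S$ and lift one traversal to~$\tilde{S}$. Each endpoint of a lifted arc determines a vertex of~$\tilde{T}$: it either lies over a hole, or is slid along the oriented boundary to the next marked point. We obtain vertices $v_0,\dots,v_{2r}=\delta v_0$, where $\delta$ is the deck transformation of the folded curve. Minimal position gives $v_{i-1}\neq v_i$. Choose horocycles at $v_0,\dots,v_{2r-1}$, and give $v_{2r}$ the $\delta$-translate of the one at~$v_0$. Write $A_{c_i}=A_{v_{i-1}v_i}$, and likewise for~$A_{c_i}^\circ$.

\begin{definition}[\cite{A}]
\label{def:pairing}
For $l$ as in Theorem~\ref{thm:main}, the value of $\mathbb{I}_\mathcal{D}(l)$ at~$m$ is the product of the following factors, one for each curve.
\begin{enumerate}
\item An intersecting curve contributes $\prod_{i\text{ even}}A^\circ_{c_i}\big/\prod_{i\text{ odd}}A_{c_i}$.
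\item A loop of weight $k$ and class $\delta\in\pi_1(S)$, not homotopic to a hole, contributes $|\tr\rho^\circ(\delta^k)|$ if it lies in~$S^\circ$ and $|\tr\rho(\delta^k)|^{-1}$ if it lies in~$S$.
\item A loop of weight $k$ homotopic to a hole contributes $\lambda^{k}$ if $l$ and $m$ orient the hole in the same way, and $\lambda^{-k}$ otherwise. Here $\lambda\geq1$ is the largest absolute value of an eigenvalue of the monodromy, so $\lambda=1$ at a node.
\end{enumerate}
\end{definition}

The first factor is independent of the horocycles, because shifting one of them multiplies the numerator and denominator by the same number.

\section{The canonical pairing}
\label{sec:pairing}

For a vector $\mathbf{g}=(g_e)$ of integers indexed by edges of~$\tilde{T}$, almost all zero, we write $A^\mathbf{g}=\prod_eA_e^{g_e}$. We use the same notation for $A^\circ$ and~$B$. Thus $B^{\mathbf g}$ is a Laurent monomial in $B_1,\dots,B_n$, and $(A^\circ)^{\mathbf g}=B^{\mathbf g}A^{\mathbf g}$. All exponents below are independent of~$m$.

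\subsection{Unit horocycles}

A \emph{corner} is a triangle of $\tilde{T}$ together with one of its vertices. For the corner $\alpha$ at~$w$ of a triangle $pqw$, put
\[
H_\alpha=\frac{A_{pq}}{A_{pw}A_{qw}}.
\]
This is the length of the horocyclic arc about~$w$ inside the triangle (\cite{P}, Chapter~1, Lemma~4.9). It depends only on the horocycle at~$w$, and exactly one horocycle gives $H_\alpha=1$. We call that one the \emph{unit horocycle} of~$\alpha$. Whenever we choose a unit horocycle, we use the same corner for all~$m$. Deck transformations carry unit horocycles to unit horocycles.

\begin{lemma}
\label{lem:unit}
If every vertex of $\tilde{T}$ carries a unit horocycle, then $A_e$ is a Laurent monomial in $X_1^{1/2},\dots,X_n^{1/2}$ for every edge $e$ of~$\tilde{T}$.
\end{lemma}

\begin{proof}
In the quadrilateral of~\eqref{eq:X}, let $\alpha$ and $\alpha'$ be the corners at vertex~$1$ of the triangles $123$ and $134$. Then
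\begin{equation}
\label{eq:adjacent}
\frac{H_{\alpha'}}{H_\alpha}=\frac{A_{34}}{A_{13}A_{14}}\cdot\frac{A_{12}A_{13}}{A_{23}}=X_{13}.
\end{equation}
Any two corners at a vertex are separated by finitely many edges, and one corner there has $H=1$. So every $H_\alpha$ is a Laurent monomial in the~$X_i$. Finally, if $\alpha$ and $\beta$ are the corners of a triangle at the two ends of its side~$e$, the definition of $H$ gives
\begin{equation}
\label{eq:edge}
A_e=(H_\alpha H_\beta)^{-1/2}.
\end{equation}
This proves the lemma.
\end{proof}

\subsection{Strips of triangles}

A \emph{strip} is a sequence of triangles $t_0,\dots,t_d$ of~$\tilde{T}$ with a side $e_j$ of each~$t_j$, such that for $j\geq1$ the edge $e_j$ separates $t_{j-1}$ from $t_j$ and differs from~$e_{j-1}$. Label the vertices of $t_j$ counterclockwise as $p_j,q_j,w_j$, with $e_j=p_jq_j$. The $j$th step \emph{turns left} if $(p_j,q_j)=(p_{j-1},w_{j-1})$, and \emph{turns right} if $(p_j,q_j)=(w_{j-1},q_{j-1})$.
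\[
\begin{tikzpicture}[scale=0.9]
\draw (0,0) node[below left]{$p$} -- (2,0) node[below right]{$q$} -- (1,1.5) node[above]{$w$} -- cycle;
\draw (0,0) -- (-0.9,1.6) node[above]{$w'$} -- (1,1.5);
\draw[->,dashed] (1,-0.4) .. controls (1,0.5) .. (0.1,1);
\node at (0.7,-0.9) {left};
\begin{scope}[xshift=5.5cm]
\draw (0,0) node[below left]{$p$} -- (2,0) node[below right]{$q$} -- (1,1.5) node[above]{$w$} -- cycle;
\draw (2,0) -- (2.9,1.6) node[above]{$w'$} -- (1,1.5);
\draw[->,dashed] (1,-0.4) .. controls (1,0.5) .. (1.9,1);
\node at (1.3,-0.9) {right};
\end{scope}
\end{tikzpicture}
\]
The matrix of the strip is $M=M_d\cdots M_1$, where
\[
M_j=\begin{pmatrix}X_{e_j}&0\\1&1\end{pmatrix}\text{ for a left turn},\qquad
M_j=\begin{pmatrix}X_{e_j}&X_{e_j}\\0&1\end{pmatrix}\text{ for a right turn}.
\]

Choose any horocycles at the vertices. Place $\infty$ on the side of $e_0$ away from the strip. Then $w_j$ lies strictly between $p_j$ and $q_j$ on the real line, and these intervals are nested. In particular $w_d\neq w_0$ when $d\geq1$. Represent each horocycle by its vector with positive second coordinate, so that $\mathbf{w}_j$ is a positive combination of $\mathbf{p}_j$ and~$\mathbf{q}_j$. By Cramer's rule,
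\begin{equation}
\label{eq:frame}
\mathbf{w}_j=\mathbf{a}_j+\mathbf{b}_j,\qquad
\mathbf{a}_j=\frac{A_{q_jw_j}}{A_{p_jq_j}}\,\mathbf{p}_j,\qquad
\mathbf{b}_j=\frac{A_{p_jw_j}}{A_{p_jq_j}}\,\mathbf{q}_j.
\end{equation}

\begin{lemma}
\label{lem:strip}
There is an integral vector $\mathbf{g}$, depending only on the strip, such that
\[
\begin{pmatrix}\mathbf{a}_d\\ \mathbf{b}_d\end{pmatrix}=A^{\mathbf{g}}\,M\begin{pmatrix}\mathbf{a}_0\\ \mathbf{b}_0\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
It suffices to treat one step. Drop the indices, use primes for the new triangle, and let $X$ be the cross ratio of the edge crossed. For a left turn, $X=A_{pq}A_{ww'}/(A_{pw'}A_{qw})$, and~\eqref{eq:frame} gives
\[
\mathbf{a}'=\frac{A_{ww'}}{A_{pw}}\,\mathbf{p}=\mu X\mathbf{a},\qquad
\mathbf{b}'=\frac{A_{pw'}}{A_{pw}}\,\mathbf{w}=\mu(\mathbf{a}+\mathbf{b}),\qquad
\text{where }\mu=\frac{A_{pw'}}{A_{pw}}.
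\]
For a right turn, $X=A_{qw'}A_{pw}/(A_{pq}A_{ww'})$, and
\[
\mathbf{a}'=\frac{A_{qw'}}{A_{qw}}\,\mathbf{w}=\mu X(\mathbf{a}+\mathbf{b}),\qquad
\mathbf{b}'=\frac{A_{ww'}}{A_{qw}}\,\mathbf{q}=\mu\mathbf{b},\qquad
\text{where }\mu=\frac{A_{pq}A_{ww'}}{A_{pw}A_{qw}}.
\]
In both cases $\mu$ involves only edges of~$\tilde{T}$.
\end{proof}

\subsection{Arcs and loops}

Let $c$ be an arc between distinct vertices $u,v$ of~$\tilde{T}$. If $c$ is an edge, put $F_c=1$. Otherwise the triangles it passes through form a strip with $w_d=v$, and we choose $e_0$ so that $q_0=u$. Put
\begin{equation}
\label{eq:Farc}
F_c=\begin{pmatrix}1&1\end{pmatrix}M\begin{pmatrix}1\\0\end{pmatrix}.
\end{equation}

Next let $c$ be a loop of weight $k$ and class~$\delta$, not homotopic to a hole. Deform it to a closed path in~$\Gamma$ without backtracking, and lift $k$ traversals. We get a strip with $d\geq1$ and $(t_d,e_d)=\delta^k(t_0,e_0)$. As in~\cite{A}, put $F_c=\tr M$.

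In all cases $F_c$ is a polynomial in $X_1,\dots,X_n$ with nonnegative integer coefficients.

\begin{proposition}
\label{prop:expansion}
For each such arc or loop $c$ there is an integral vector $\mathbf{g}_c$ with the following property.
\begin{enumerate}
\item If $c$ is an arc, then for any horocycles,
\[
A_c=F_c(X)\,A^{\mathbf{g}_c},\qquad A_c^\circ=F_c(\widehat{X})\,B^{\mathbf{g}_c}A^{\mathbf{g}_c}.
\]
\item If $c$ is a loop, and the horocycle at $w_d$ is the $\delta^k$-translate of the one at~$w_0$, then
\[
|\tr\rho(\delta^k)|=F_c(X)\,A^{\mathbf{g}_c},\qquad |\tr\rho^\circ(\delta^k)|=F_c(\widehat{X})\,B^{\mathbf{g}_c}A^{\mathbf{g}_c}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We prove the formulas on the left. The same argument in the second realization replaces $X$ by $\widehat{X}$ and $A^{\mathbf{g}_c}$ by $(A^\circ)^{\mathbf{g}_c}=B^{\mathbf{g}_c}A^{\mathbf{g}_c}$, which gives those on the right.

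1. There is nothing to prove if $c$ is an edge. Otherwise, the linear form $\det(\mathbf{u},\cdot\,)$ kills $\mathbf{b}_0$, because $q_0=u$. It therefore takes the same value $\pm A_{uw_0}$ on $\mathbf{a}_0$ as on~$\mathbf{w}_0$. Applying it to $\mathbf{v}=\mathbf{a}_d+\mathbf{b}_d$ and using Lemma~\ref{lem:strip}, we get $A_c=F_c(X)A^{\mathbf{g}}A_{uw_0}$. Since $uw_0$ is an edge, this has the required form.

2. Lift $\rho(\delta^k)$ to $G\in SL(2,\mathbb{R})$, choosing the sign so that $G\mathbf{w}_0=\mathbf{w}_d$. The map $G$ takes the lines spanned by $\mathbf{p}_0,\mathbf{q}_0$ to those spanned by $\mathbf{p}_d,\mathbf{q}_d$. Hence $G\mathbf{a}_0=\mathbf{a}_d$ and $G\mathbf{b}_0=\mathbf{b}_d$, and Lemma~\ref{lem:strip} gives $\tr G=A^{\mathbf{g}}\tr M$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of the formula in Theorem~\ref{thm:main}]
Both sides are multiplicative, so we may consider the three kinds of factor in Definition~\ref{def:pairing} separately.

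1. For an intersecting curve, choose unit horocycles at $v_0,\dots,v_{2r-1}$. The translated horocycle at $v_{2r}$ is then also a unit horocycle. For each arc $c_i$ in turn, keep the horocycles at its two distinct endpoints and give all other vertices arbitrary unit horocycles. By Lemma~\ref{lem:unit}, $A^{\mathbf{g}_{c_i}}$ is a Laurent monomial in the~$X_j^{1/2}$. Substituting Proposition~\ref{prop:expansion}(1) into the definition gives the formula.

2. For a loop not homotopic to a hole, choose a unit horocycle at~$w_0$, its translate at $w_d\neq w_0$, and unit horocycles elsewhere. Lemma~\ref{lem:unit} and Proposition~\ref{prop:expansion}(2) give the formula.

3. For a loop $c$ homotopic to a hole, put $F_c=1$. Let $v$ be a vertex over the hole, and let $\delta$ be the deck transformation that fixes~$v$ and goes once around the hole in the direction given by~$l$. Placing $v$ at~$\infty$, we have $\rho(\delta)z=\kappa z+\text{const}$, with eigenvalues $\kappa^{\pm1/2}$ up to sign. At a node $\kappa=1$. Otherwise $v$ is the forward endpoint for the orientation given by~$m$, so $\kappa>1$ if $l$ and $m$ agree and $\kappa<1$ if they do not. In every case the factor is~$\kappa^{k/2}$.

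For a fixed horocycle at~$\infty$, the length $H_\alpha$ of a corner there is proportional to the Euclidean width of its triangle. Thus $\kappa=H_{\delta\alpha}/H_\alpha$. By~\eqref{eq:adjacent}, this is a product of factors $X_i^{\pm1}$, one for each end of an edge at the hole.
\end{proof}

\section{Comparison with $F$-polynomials}
\label{sec:F}

It remains to identify the polynomials~\eqref{eq:Farc}. Call a flip \emph{regular} if there is no self-folded triangle before or after it. We use two standard facts~\cite{dual,FST,P}. First, a regular flip of an edge $e=13$ changes $\varepsilon$ by matrix mutation and changes the cross ratios by
\begin{equation}
\label{eq:flip}
X_e'=X_e^{-1},\qquad X_i'=X_i\bigl(1+X_e^{-\sgn\varepsilon_{ie}}\bigr)^{-\varepsilon_{ie}}\quad(i\neq e).
\end{equation}
Second, lambda lengths satisfy the Ptolemy relation $A_{13}A_{24}=A_{12}A_{34}+A_{14}A_{23}$.

Let $\oplus$ be the operation on monomials that takes the minimum of the exponents of each variable. Along a sequence of regular flips, the definition of $F$-polynomials (\cite{FZIV}, Section~3, with $b_{ij}=\varepsilon_{ji}$) reads as follows. Each internal edge carries a monomial $y_i$ and a polynomial~$F_i$, starting from $y_i=X_i$ and $F_i=1$ on~$T$. External edges have $F=1$. Under a flip, the $y_i$ change by~\eqref{eq:flip} with $+$ replaced by~$\oplus$, and the polynomial of the new diagonal is determined by
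\begin{equation}
\label{eq:Frec}
F_{13}F_{24}=\frac{y_eF_{12}F_{34}+F_{14}F_{23}}{y_e\oplus1}.
\end{equation}

The first part of the next proposition is the meaning given to $F_c$ in the proof of the theorem in~\cite{A}. The second part is deduced there from~\cite{MW}.

\begin{proposition}
\label{prop:FZ}
Let $c$ be an arc, and let $F_c$ be as in Section~\ref{sec:pairing}.
\begin{enumerate}
\item Let $P$ be a polygon made of triangles of $\tilde{T}$ and containing a lift of~$c$. Then $F_c$ is the $F$-polynomial of this lift in~$P$, with the variable of each diagonal replaced by the coordinate $X_i$ of its image in~$T$.
\item If $c$ is an edge of a triangulation reached from $T$ by regular flips, then $F_c$ is the $F$-polynomial of~$c$ in the cluster algebra of~$S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part~1 follows from part~2 applied to the disk~$P$. Indeed, in a disk all flips are regular and every diagonal can be reached, and~\eqref{eq:Farc} is compatible with the substitution of variables.

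For part~2, note that $F_c$ has constant term~$1$. This is because the first turn in~\eqref{eq:Farc} is to the left, so at $X=0$ the matrix $M_1$ sends $\binom10$ to $\binom01$, which every $M_j$ then fixes.

For a subtraction-free rational function $f$ of the $X_i^{1/2}$, let $[f]=\prod_iX_i^{\nu_i}$, where $\nu_i$ is the order of $f$ along $X_i=0$. Since nothing cancels, $[ff']=[f][f']$ and $[f+f']=[f]\oplus[f']$. Give every vertex a unit horocycle. By Lemma~\ref{lem:unit} and Proposition~\ref{prop:expansion}, $A_c$ is $F_c$ times a monomial in the~$X_i^{1/2}$. As $[F_c]=1$, we conclude that
\[
F_c=A_c/[A_c].
\]

For any triangulation along the sequence of flips, define $y_e$ by applying $[\,\cdot\,]$ to the cross ratio of its edge~$e$. On $T$ we have $y_i=X_i$ and $F_i=1$. Applying $[\,\cdot\,]$ to~\eqref{eq:flip} shows that the $y_i$ transform as required. Applying it to the Ptolemy relation gives
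\[
[A_{13}A_{24}]=[A_{14}A_{23}]\,(y_e\oplus1),\qquad\text{where } y_e=\frac{[A_{12}A_{34}]}{[A_{14}A_{23}]}.
\]
Dividing the Ptolemy relation by this identity gives~\eqref{eq:Frec}. So the $F_c$ satisfy the defining recursion with the correct initial values.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Rational functions from laminations}
\label{sec:rational}

The monomials that we did not need to compute can be found by taking a determinant. Put $X^c=X_{e_1}\cdots X_{e_d}=\det M$, and let $H_j$ be the length of the corner of $t_j$ at~$w_j$. By~\eqref{eq:frame} we have $|\det(\mathbf{a}_j,\mathbf{b}_j)|=1/H_j$, so Lemma~\ref{lem:strip} gives $A^{2\mathbf{g}}X^c=H_0/H_d$. For a loop, $H_0=H_d$. For an arc, we apply~\eqref{eq:edge} to the extra factor $A_{uw_0}$. The result is
\begin{equation}
\label{eq:monomial}
A^{\mathbf{g}_c}=(X^c)^{-1/2}\quad\text{for a loop},\qquad
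A^{\mathbf{g}_c}=(H_c^-X^cH_c^+)^{-1/2}\quad\text{for an arc},
\end{equation}
where $H_c^-$ and $H_c^+$ are the lengths of the corners in which the arc begins and ends. If the arc is an edge, the same formula holds with $X^c=1$ and the corners of an adjacent triangle.

Let $\sigma_l\in H_1(S,\mathbb{Z}/2\mathbb{Z})$ be the class of the weighted curves of~$l$ after folding onto~$S$. Since $S$ retracts to the graph~$\Gamma$, this group is the space of cycles in $(\mathbb{Z}/2\mathbb{Z})^n$. The class of a closed path in~$\Gamma$ records the parity of the number of times it crosses each edge of~$T$.

\begin{proposition}
For $l$ as in Theorem~\ref{thm:main}, the vector $(2h_{l,1},\dots,2h_{l,n})$ reduces modulo~$2$ to~$\sigma_l$. In particular, $\mathbb{I}_\mathcal{D}(l)$ is rational in the $B_i$ and $X_i$ if and only if $\sigma_l=0$, as shown in~\cite{A}.
\end{proposition}

\begin{proof}
It suffices to treat one curve. For a loop, the claim follows from~\eqref{eq:monomial}, or from the formula for~$\kappa$ if the loop is homotopic to a hole. For an intersecting curve, \eqref{eq:monomial} gives
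\[
\prod_jX_j^{2h_{l,j}}=\prod_{i=1}^{2r}\bigl(H_{c_i}^-X^{c_i}H_{c_i}^+\bigr)^{(-1)^{i+1}}.
\]
The factors $H_{c_i}^+$ and $H_{c_{i+1}}^-$ have opposite exponents, and they are measured on the same horocycle at~$v_i$. For $i=2r$ we take $c_{2r+1}$ to be the $\delta$-translate of~$c_1$. By~\eqref{eq:adjacent}, their ratio has one factor $X_e^{\pm1}$ for each edge crossed in turning about $v_i$ from one corner to the other.

These turns join the strips of the $c_i$ into a path from a triangle to its $\delta$-translate, and the whole product has one factor $X_e^{\pm1}$ for each step. The path projects to a closed path in~$\Gamma$ homotopic to the folded curve, which proves the congruence. Finally, the expression in Theorem~\ref{thm:main} is rational exactly when all the $h_{l,i}$ are integers.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} D.G.L. Allegretti, \emph{Laminations from the symplectic double}, arXiv:1410.3035.

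\bibitem{IHES} V.V. Fock and A.B. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{103} (2006), 1--211.

\bibitem{dual} V.V. Fock and A.B. Goncharov, \emph{Dual Teichm\"uller and lamination spaces}, in Handbook of Teichm\"uller Theory, Vol.~I, European Mathematical Society, 2007; arXiv:math/0510312.

\bibitem{dilog} V.V. Fock and A.B. Goncharov, \emph{The quantum dilogarithm and representations of quantum cluster varieties}, Invent. Math. \textbf{175} (2009), 223--286.

\bibitem{double} V.V. Fock and A.B. Goncharov, \emph{Symplectic double for moduli spaces of $G$-local systems on surfaces}, Adv. Math. \textbf{300} (2016), 505--543; arXiv:1410.3526.

\bibitem{FST} S. Fomin, M. Shapiro, and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part~I: Cluster complexes}, Acta Math. \textbf{201} (2008), 83--146.

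\bibitem{FT} S. Fomin and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part~II: Lambda lengths}, Mem. Amer. Math. Soc. \textbf{255} (2018), no.~1223.

\bibitem{FZIV} S. Fomin and A. Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. \textbf{143} (2007), 112--164.

\bibitem{I} T. Ishibashi, \emph{Teichm\"uller and lamination spaces with pinnings}, arXiv:2212.14780.

\bibitem{MSW} G. Musiker, R. Schiffler, and L. Williams, \emph{Positivity for cluster algebras from surfaces}, Adv. Math. \textbf{227} (2011), 2241--2308.

\bibitem{MW} G. Musiker and L. Williams, \emph{Matrix formulae and skein relations for cluster algebras from surfaces}, arXiv:1108.3382.

\bibitem{P} R.C. Penner, \emph{Decorated Teichm\"uller Theory}, European Mathematical Society, 2012.

\bibitem{PRS} V. Pilaud, N. Reading, and S. Schroll, \emph{Posets for $F$-polynomials in cluster algebras from surfaces}, arXiv:2311.06033.

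\bibitem{Sp} B. Springborn, \emph{Ideal hyperbolic polyhedra and discrete uniformization}, arXiv:1707.06848.

\end{thebibliography}

\end{document}
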